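\documentclass[twoside,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=25mm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{assum}[dfn]{Assumption}

\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\RNp}{\mathbb{R}_{\geq 0}}
\newcommand{\RNpp}{\mathbb{R}_{>0}}
\newcommand{\form}{\mathcal{E}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dto}{\xrightarrow{\mathrm{d}}}

\title{A short proof of aging and sub-aging for Bouchaud trap models\\ on resistance metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Noda proved aging and sub-aging for Bouchaud trap models on electrical networks that converge as measured resistance metric spaces and satisfy a non-explosion condition.
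  We give a short proof of these results, for both deterministic and random networks.
  As in the original proof, the convergence of the processes comes from a theorem of Croydon.
  Our main step shows that, once the paths are coupled so as to converge, the walk and its limit are in corresponding traps with high probability, even if they are observed at slightly different times.
  This removes the need for equicontinuity estimates.
  The proof also needs no complete metric on the space of traps and no truncation of the networks.
  In addition, we show that the hypothesis for sub-aging has to exclude the escape of conductances to infinity.
\end{abstract}

\tableofcontents

\section{Introduction} \label{sec: intro}

A system is said to age if the time it needs to leave its present state grows with the time for which it has already evolved.
The Bouchaud trap model (BTM) \cite{Bouchaud} is a basic example.
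It is a random walk on a graph whose mean holding times are governed by i.i.d.\ variables with a heavy tail, so that an older walk has typically found deeper traps.
Two questions are commonly asked about it.
The first is whether the walk is at the same vertex at two large times of the same order, and a non-trivial limit for this probability is called \emph{aging}.
The second is whether the walk makes no jump in a time window.
Here a non-trivial limit appears for windows much shorter than the age of the walk, and this is called \emph{sub-aging}.
See \cite{BC06} for a survey.

On $\mathbb{Z}$, Fontes, Isopi and Newman \cite{FIN} identified the scaling limit of the BTM and proved aging, and Ben Arous and \v{C}ern\'{y} \cite{BC05} proved sub-aging.
Croydon, Hambly and Kumagai \cite{CHK} used Kigami's resistance forms \cite{Kigami} to extend the scaling limit to graphs with uniform volume doubling.
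Noda \cite{Noda} then proved the scaling limit, aging and sub-aging under only the non-explosion condition of \cite{Croydon}.
This covers the Sierpi\'{n}ski gasket, critical Galton--Watson trees and the critical Erd\H{o}s--R\'{e}nyi random graph.
Later work has treated the convergence of heat kernels in this setting \cite[Section 8.4]{NodaCollision} and, under volume assumptions, its rate \cite{Oishi}.
The purpose of this paper is to give a short proof of the main theorems of \cite{Noda}, in which heat kernels do not appear.

We first fix notation.
Set $\RNp \coloneqq [0,\infty)$ and $\RNpp \coloneqq (0,\infty)$.
Open and closed balls for a metric $d$ are denoted by $B_{d}(x,r)$ and $D_{d}(x,r)$, and a metric space is \emph{boundedly compact} if its closed balls are compact.
For a measure $\nu$, we abbreviate $\nu(\{x\})$ to $\nu(x)$ and write $\At(\nu)$ for the set of its atoms.
We call $\nu$ \emph{discrete} if it is concentrated on $\At(\nu)$.
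A resistance metric space $(F,R)$ with root $\rho$ is \emph{recurrent} if it is boundedly compact and $R(\rho, B_{R}(\rho,r)^{c}) \to \infty$ as $r \to \infty$.
Each Radon measure $\nu$ of full support on such a space determines a Hunt process, the \emph{process associated with} $(F,R,\nu)$; see Section \ref{sec: resistance}.

\begin{dfn}[Electrical networks]
  An \emph{electrical network} $G$ is a connected simple graph on a finite or countable set $V_{G}$, with a root $\rho_{G}$ and symmetric conductances $\kappa(x,y) \geq 0$.
  The conductances are positive exactly on the edges, and $w_{G}(x) \coloneqq \sum_{y} \kappa(x,y)$ is finite for each $x$.
  We write $R_{G}$ for the resistance metric of the form $\frac{1}{2}\sum_{x,y} \kappa(x,y)(f(x)-f(y))^{2}$, defined on all functions of finite energy.
  We call $G$ \emph{recurrent} if $(V_{G},R_{G})$ is.
\end{dfn}

\begin{dfn}[The Bouchaud trap model]
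  Fix $\alpha \in (0,1)$ and a positive random variable $\xi$ with $P(\xi \geq u) = u^{-\alpha}\ell(u)$, where $\ell$ is slowly varying.
  Let $(\xi_{x})_{x \in V_{G}}$ be independent copies of $\xi$.
  Given these, the \emph{BTM on} $G$ is the Markov chain $X_{G}$ that jumps from $x$ to $y$ at rate $\kappa(x,y)/\xi_{x}$.
\end{dfn}

Let $(G_{n})_{n \geq 1}$ be recurrent electrical networks, with vertex sets $V_{n}$, roots $\rho_{n}$ and total conductances $w_{n}$.
Let $a_{n} > 0$ and $b_{n} > 1$ tend to infinity, and put $c_{n} \coloneqq \inf\{u>0 \mid P(\xi>u) < b_{n}^{-1}\}$.
We build the scaling into the notation:
\begin{equation*}
  R_{n} \coloneqq a_{n}^{-1} R_{G_{n}}, \qquad
  \mu_{n} \coloneqq b_{n}^{-1} \sum_{x \in V_{n}} \delta_{x}, \qquad
  \nu_{n} \coloneqq c_{n}^{-1} \sum_{x \in V_{n}} \xi_{x}\delta_{x}, \qquad
  X_{n}(t) \coloneqq X_{G_{n}}(a_{n}c_{n}t).
\end{equation*}
The topology of $(V_{n},R_{n})$ is discrete, and $X_{n}$ is the process associated with $(V_{n},R_{n},\nu_{n})$ \cite[Theorem 4.1]{NodaScaling}.
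We write $\mathsf{P}_{n}$ for the probability measure governing the trap $\nu_{n}$.
Given $\nu_{n}$, let $\law_{n}$ be the law of $X_{n}$ started at $\rho_{n}$, and define the \emph{aging function}
\begin{equation} \label{eq: Phi}
  \Phi_{n}(s,t) \coloneqq P_{\rho_{n}}\bigl(X_{n}(s) = X_{n}(t)\bigr), \qquad s,t>0.
\end{equation}

\begin{assum} \label{assum: aging} \leavevmode
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item \label{item: spaces}
      We have $(V_{n},R_{n},\rho_{n},\mu_{n}) \to (F,R,\rho,\mu)$ in the local Gromov--Hausdorff-vague topology, where $\mu$ has full support and no atoms.
    \item \label{item: nonexplosion}
      The resistances $Z_{n}(r) \coloneqq R_{n}(\rho_{n}, B_{R_{n}}(\rho_{n},r)^{c})$ satisfy $\lim_{r \to \infty} \liminf_{n \to \infty} Z_{n}(r) = \infty$.
  \end{enumerate}
\end{assum}

This assumption makes $(F,R)$ a recurrent resistance metric space \cite[Theorem 5.1]{NodaScaling}, so the limiting objects can be defined as follows.
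Under a probability measure $\mathsf{P}$, let $\pi$ be a Poisson random measure on $F \times \RNpp$ with intensity $\mu(dx)\,\alpha v^{-1-\alpha}dv$, and set $\nu \coloneqq \int v\,\delta_{x}\,\pi(dx\,dv)$.
Almost surely, $\nu$ is a Radon measure of full support (Lemma \ref{lem: limit trap}).
Let $X$ be the process associated with $(F,R,\nu)$, let $\law$ be its law when started at $\rho$, and set $\Phi(s,t) \coloneqq P_{\rho}(X(s)=X(t))$.
The topologies in the following statements are described in Section \ref{sec: topologies}.

\begin{thm}[{\cite[Theorem 1.6]{Noda}}] \label{thm: aging}
  If Assumption \ref{assum: aging} holds, then
  \begin{equation} \label{eq: aging}
    \Bigl(V_{n},R_{n},\rho_{n},\mu_{n}, \mathsf{P}_{n}\bigl((\nu_{n},\law_{n},\Phi_{n}) \in \cdot\bigr)\Bigr)
    \to
    \Bigl(F,R,\rho,\mu, \mathsf{P}\bigl((\nu,\law,\Phi) \in \cdot\bigr)\Bigr).
  \end{equation}
  This includes $\Phi_{n} \dto \Phi$ in $C(\RNpp^{2},\RNp)$.
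  Almost surely, $\Phi$ is everywhere positive.
\end{thm}

For $s \geq 0$ and $t>0$, the \emph{sub-aging function} $\Psi_{n}(s,t)$ is the probability, given $\nu_{n}$, that $X_{n}$ started at $\rho_{n}$ is constant on $[t, t+s/a_{n}]$.
Since $X_{n}$ leaves $x$ at rate $a_{n}w_{n}(x)/\nu_{n}(x)$, the Markov property gives
\begin{equation} \label{eq: Psi}
  \Psi_{n}(s,t) = \sum_{x \in V_{n}} e^{-s w_{n}(x)/\nu_{n}(x)}\, P_{\rho_{n}}(X_{n}(t)=x).
\end{equation}
Thus the total conductances matter.
We record them as marks in the compact space $[0,\infty]$ by setting $\dot{\mu}_{n} \coloneqq b_{n}^{-1}\sum_{x \in V_{n}} \delta_{(x,w_{n}(x))}$.

\begin{assum} \label{assum: subaging}
  Assumption \ref{assum: aging}\ref{item: nonexplosion} holds, and $(V_{n},R_{n},\rho_{n},\dot{\mu}_{n}) \to (F,R,\rho,\dot{\mu})$ with mark space $[0,\infty]$.
  The measure $\dot{\mu}$ is concentrated on $F \times \RNp$, and its first marginal $\mu$ has full support and no atoms.
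\end{assum}

In this case, let $\dot{\pi}$ be a Poisson random measure with intensity $\dot{\mu}(dx\,dw)\,\alpha v^{-1-\alpha}dv$, and take $\pi$ to be its image under $(x,w,v) \mapsto (x,v)$.
Define $\nu$, $X$, $\law$ and $\Phi$ as before, and set
\begin{equation*}
  \Psi(s,t) \coloneqq \int e^{-sw/v}\, P_{\rho}(X(t)=x)\, \dot{\pi}(dx\,dw\,dv).
\end{equation*}

\begin{thm}[{\cite[Theorem 1.9]{Noda}}] \label{thm: subaging}
  If Assumption \ref{assum: subaging} holds, then
  \begin{equation} \label{eq: subaging}
    \Bigl(V_{n},R_{n},\rho_{n},\dot{\mu}_{n}, \mathsf{P}_{n}\bigl((\nu_{n},\law_{n},\Phi_{n},\Psi_{n}) \in \cdot\bigr)\Bigr)
    \to
    \Bigl(F,R,\rho,\dot{\mu}, \mathsf{P}\bigl((\nu,\law,\Phi,\Psi) \in \cdot\bigr)\Bigr).
  \end{equation}
  This includes $\Psi_{n} \dto \Psi$ in $C(\RNp \times \RNpp,\RNp)$.
  Almost surely, $\Psi$ is everywhere positive.
\end{thm}

\begin{rem} \label{rem: marks}
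  In \cite[Assumption 1.8]{Noda}, the mark space is $\RNp$ rather than $[0,\infty]$.
  Read literally, this allows a positive fraction of the marks to escape to infinity, and then the conclusion is false.
  The proof of \cite[Lemma 6.5]{Noda} uses that $\mu_{n} \to \mu$, which amounts to Assumption \ref{assum: subaging}.
  Appendix \ref{sec: appendix} gives a counterexample to the literal reading and shows that our formulation loses no case in which the conclusion holds.
\end{rem}

Finally, let the networks $G_{n}$ be random, with underlying probability measures $\mathbf{P}_{n}$.
As in \cite{Noda}, the quantities built from $G_{n}$ are then understood to be random elements.

\begin{assum} \label{assum: random}
  For every $\lambda>0$, we have $\lim_{r \to \infty}\liminf_{n \to \infty} \mathbf{P}_{n}(Z_{n}(r)>\lambda) = 1$.
\end{assum}

\begin{thm}[{\cite[Theorems 1.13 and 1.16]{Noda}}] \label{thm: random}
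  Let Assumption \ref{assum: random} hold.
  Suppose that the convergence of spaces in Assumption \ref{assum: aging}\ref{item: spaces} (resp.\ Assumption \ref{assum: subaging}) holds in distribution, and that the limiting measure almost surely has the properties listed there.
  Then \eqref{eq: aging} (resp.\ \eqref{eq: subaging}) holds in distribution.
\end{thm}

Our overall plan is that of \cite{FIN} and \cite{Noda}: the traps converge together with their atoms, hence so do the processes, and hence so do the two-point functions.
As in \cite{Noda}, the middle step is Croydon's theorem (Theorem \ref{thm: Croydon}).
No result of \cite{Noda} is used.
The proof is simpler in three places.
\begin{itemize}
  \item
    In \cite[Sections 4 and 5]{Noda}, locally uniform convergence of $\Phi_{n}$ and $\Psi_{n}$ comes from the Arzel\`{a}--Ascoli theorem.
    This requires equicontinuity of heat kernels and, near the diagonal $s=t$, estimates for traces, exit times and return probabilities.
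    We instead show in Proposition \ref{prop: same trap} that, if $t_{n} \to t$, then with high probability $X_{n}(t_{n})$ is the vertex corresponding to the atom $X(t)$.
    Both limits follow by bounded convergence, and the diagonal is not a special case.
    The idea of bounding the probability of a punctured ball is taken from \cite[Lemma 5.6]{Noda}, which concerns fixed times.
    The saving comes from letting the times vary with $n$.
  \item
    The theory of the vague-and-point-process topology in \cite[Section 2]{Noda}, including its complete metrization and the tightness criterion, is replaced by the computation of one Laplace functional (Lemma \ref{lem: traps}).
  \item
    For random networks, the approximation by traces in \cite[Section 6.3]{Noda} is replaced by the observation that, outside events of small probability, the non-explosion condition holds deterministically.
\end{itemize}

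Section \ref{sec: topologies} describes the topologies and proves a continuous mapping lemma.
Section \ref{sec: resistance} contains what we need about resistance forms.
Deterministic traps are treated in Section \ref{sec: deterministic}, and the main results are deduced in Section \ref{sec: proof}.

\section{Topologies and a continuous mapping lemma} \label{sec: topologies}

In this section, we specify the modes of convergence, and then give a tool for turning statements about deterministic sequences into convergence in distribution.

\subsection{The topologies for the main results}

Let $M$ be a boundedly-compact metric space.
Radon measures carry the vague topology, which is defined by testing against compactly supported continuous functions.
Probability measures carry the weak topology, and continuous functions carry the topology of uniform convergence on compact sets.
The path space $D(\RNp,M)$ carries the $J_{1}$-Skorohod topology.

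For a discrete Radon measure $\nu$ on $M$, put $\pp(\nu) \coloneqq \sum_{x \in \At(\nu)} \delta_{(x,\nu(x))}$, a Radon measure on $M \times \RNpp$.
Traps carry the \emph{vague-and-point-process topology} \cite{FIN,Noda}, in which $\nu_{n} \to \nu$ means that both $\nu_{n} \to \nu$ and $\pp(\nu_{n}) \to \pp(\nu)$ vaguely.
All these topologies are separable and metrizable.

The tuples in Section \ref{sec: intro} consist of a rooted boundedly-compact metric space and some further entries.
Such tuples converge if the spaces can be embedded isometrically in one boundedly-compact space $(M,d)$, with all roots sent to one point $\rho$, so that the following hold.
\begin{itemize}
  \item The embedded spaces converge in the local Hausdorff topology. That is, their intersections with $D_{d}(\rho,r)$ converge in the Hausdorff metric for all but countably many $r$.
  \item The further entries, regarded as objects on $M$, converge in the topologies above. In particular, $\dot{\mu}_{n} \to \dot{\mu}$ means vague convergence on $M \times [0,\infty]$.
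\end{itemize}
This convergence is induced by a metric; see \cite{NodaMetrization} or the summary in \cite[Section 3]{Noda}.
When the only further entry is a Radon measure on the space, it is local Gromov--Hausdorff-vague convergence.

\subsection{A continuous mapping lemma}

Let $Y_{n}$ and $Y$ be random elements of a metric space, defined on $(\Omega_{n},P_{n})$ and $(\Omega,P)$ respectively.
Given events $E_{n} \subseteq \Omega_{n}$, an \emph{approximating sequence for $\omega \in \Omega$ in $(E_{n})$} is a choice of $\omega_{n} \in E_{n}$, for $n$ in some infinite set, along which $Y_{n}(\omega_{n}) \to Y(\omega)$.
The next lemma is the extended continuous mapping theorem with exceptional events added, and its proof follows that of \cite[Theorem 18.11]{vdV}.

\begin{lem} \label{lem: mapping}
  Suppose that $Y_{n} \dto Y$.
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item \label{item: existence}
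      The $\omega$ that have an approximating sequence in $(E_{n})$ form an event of probability at least $\limsup_{n} P_{n}(E_{n})$.
    \item \label{item: transfer}
      Let $U_{n}$ and $U$ be random elements of another metric space, defined on $\Omega_{n}$ and $\Omega$.
      Suppose that for each $\varepsilon>0$ there are events $A_{n}$ with $P_{n}(A_{n}) \geq 1-\varepsilon$ such that, for almost every $\omega$, we have $U_{n}(\omega_{n}) \to U(\omega)$ along every approximating sequence for $\omega$ in $(A_{n})$.
      Then $U_{n} \dto U$.
  \end{enumerate}
\end{lem}

\begin{proof}
  \ref{item: existence}.
  Let $H_{m}$ be the closure of $\bigcup_{n \geq m} Y_{n}(E_{n})$.
  The set in question is the decreasing intersection $\bigcap_{m}\{Y \in H_{m}\}$.
  By the portmanteau theorem,
  $P(Y \in H_{m}) \geq \limsup_{n} P_{n}(Y_{n} \in H_{m}) \geq \limsup_{n} P_{n}(E_{n})$ for every $m$.

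  \ref{item: transfer}.
  Let $C$ be closed and put $E_{n} \coloneqq A_{n} \cap \{U_{n} \in C\}$.
  Almost every $\omega$ with an approximating sequence in $(E_{n})$ satisfies $U(\omega) \in C$.
  So \ref{item: existence} gives $P(U \in C) \geq \limsup_{n} P_{n}(U_{n} \in C) - \varepsilon$.
  Let $\varepsilon \downarrow 0$ and apply the portmanteau theorem.
\end{proof}

\section{Resistance forms and a semigroup estimate} \label{sec: resistance}

We recall the facts about resistance forms that we use, and prove the one estimate that we need.

\subsection{Preliminary}

Let $(\form,\mathcal{F})$ be a resistance form on $F$ in the sense of \cite[Definition 3.1]{Kigami}.
Its resistance metric $R(x,y)$ is the best constant in the inequality
\begin{equation} \label{eq: resistance}
  |u(x)-u(y)|^{2} \leq R(x,y)\,\form(u,u), \qquad u \in \mathcal{F}.
\end{equation}
For a set $A$, one puts $R(x,A) \coloneqq (\inf\{\form(u,u) \mid u \in \mathcal{F},\ u(x)=1,\ u|_{A}=0\})^{-1}$.
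In particular, $R(\rho,B_{R}(\rho,r)^{c})$ is non-decreasing in $r$.

Suppose that $(F,R)$ is recurrent, and let $\nu$ be a Radon measure of full support.
The resistance form is then regular \cite[Corollary 3.22]{NodaScaling}.
Hence the closure $\mathcal{D}$ of $\mathcal{F} \cap C_{c}(F)$ in $\mathcal{F} \cap L^{2}(\nu)$ gives a regular Dirichlet form $(\form,\mathcal{D})$ on $L^{2}(\nu)$, whose Hunt process $X$ is determined from every starting point \cite[Theorems 9.4 and 9.9]{Kigami}.
This is the process associated with $(F,R,\nu)$.
It is recurrent \cite[Lemma 2.3]{Croydon}, and so it has infinite lifetime.

We use two general properties of such processes \cite{FOT}.
First, $X$ is quasi-left-continuous, so it is almost surely continuous at each fixed time.
Second, let $L$ be the non-negative self-adjoint operator of $(\form,\mathcal{D})$.
For bounded measurable $f \in L^{2}(\nu)$, we have $e^{-tL}f(x) = E_{x}[f(X(t))]$ for $\nu$-almost every $x$, and therefore at every atom $x$ of $\nu$.

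\begin{thm}[{\cite[Theorem 1.2 and Section 7]{Croydon}}] \label{thm: Croydon}
  Let $(F_{n},R_{n})$ and $(F,R)$ be recurrent resistance metric spaces, embedded isometrically in a boundedly-compact space $M$ with a common root $\rho$.
  Let $\nu_{n}$ and $\nu$ be Radon measures of full support on them, with associated processes $X_{n}$ and $X$ started at $\rho$.
  Suppose that $F_{n} \to F$ in the local Hausdorff topology, that $\nu_{n} \to \nu$ vaguely, and that
  $\lim_{r \to \infty}\liminf_{n \to \infty} R_{n}(\rho,B_{R_{n}}(\rho,r)^{c}) = \infty$.
  Then $X_{n} \dto X$ in $D(\RNp,M)$.
\end{thm}

\subsection{A pointwise bound for the semigroup}

The following is a form of the usual argument for on-diagonal upper bounds (cf.\ \cite{BCK} and \cite[Chapter 10]{Kigami}).
The presence of an atom makes it very short.

\begin{lem} \label{lem: semigroup}
  Let $x$ and $z$ be atoms of $\nu$.
  For every $t>0$ and every bounded measurable $f \in L^{2}(\nu)$,
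  \begin{equation*}
    \bigl|E_{x}[f(X(t))]\bigr| \leq \Bigl( \nu(z)^{-1/2} + \sqrt{R(x,z)/t}\, \Bigr) \|f\|_{L^{2}(\nu)}.
  \end{equation*}
\end{lem}

\begin{proof}
  Put $u \coloneqq e^{-tL}f$.
  By the spectral theorem, $u \in \mathcal{D} \subseteq \mathcal{F}$ and
  \begin{equation*}
    \nu(z)u(z)^{2} \leq \|u\|_{L^{2}(\nu)}^{2} \leq \|f\|_{L^{2}(\nu)}^{2},
    \qquad
    \form(u,u) \leq \sup_{\lambda \geq 0} \lambda e^{-2t\lambda}\, \|f\|_{L^{2}(\nu)}^{2} \leq t^{-1}\|f\|_{L^{2}(\nu)}^{2}.
  \end{equation*}
  By \eqref{eq: resistance}, $|u(x)| \leq |u(z)| + \sqrt{R(x,z)\form(u,u)}$, and the claim follows.
\end{proof}

\section{Aging and sub-aging for deterministic traps} \label{sec: deterministic}

In this section, both the networks and the traps are deterministic.
We suppose that the rescaled networks $(V_{n},R_{n})$ and a recurrent resistance metric space $(F,R)$ are embedded in a boundedly-compact space $(M,d)$ with a common root $\rho$.
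We also suppose that $V_{n} \to F$ in the local Hausdorff topology and that Assumption \ref{assum: aging}\ref{item: nonexplosion} holds.
Let $\nu_{n}$ and $\nu$ be discrete Radon measures of full support on $V_{n}$ and $F$.
Note that every vertex of $V_{n}$ is an atom of $\nu_{n}$.
The marks are allowed to be arbitrary functions $w_{n} \colon V_{n} \to \RNp$ and $w_{\infty} \colon \At(\nu) \to \RNp$.

\begin{assum} \label{assum: traps}
  We have $\nu_{n} \to \nu$ vaguely, and there are maps $\phi_{n} \colon \At(\nu) \to V_{n}$ such that, for each $x \in \At(\nu)$,
  \begin{equation*}
    \phi_{n}(x) \to x, \qquad \nu_{n}(\phi_{n}(x)) \to \nu(x), \qquad w_{n}(\phi_{n}(x)) \to w_{\infty}(x).
  \end{equation*}
\end{assum}

Under this assumption, Theorem \ref{thm: Croydon} applies to the associated processes $X_{n}$ and $X$ started at $\rho$.
By the Skorohod representation theorem, we can realize them under one probability measure $\mathbb{P}$ so that $X_{n} \to X$ in $D(\RNp,M)$ almost surely.
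The next result says that any such coupling also matches the traps.

\begin{prop} \label{prop: same trap}
  Let Assumption \ref{assum: traps} hold, and let $t_{n} \to t$ in $\RNpp$.
  Then $X(t) \in \At(\nu)$ almost surely, and
  \begin{equation*}
    \mathbb{P}\bigl( X_{n}(t_{n}) = \phi_{n}(X(t)) \bigr) \to 1.
  \end{equation*}
\end{prop}

\begin{proof}
  Since $X$ is almost surely continuous at $t$, the $J_{1}$-convergence gives $X_{n}(t_{n}) \to X(t)$ almost surely \cite[Proposition 3.6.5]{EK}.

  Fix an atom $z$ of $\nu$, and apply Lemma \ref{lem: semigroup} on $V_{n}$ to the atoms $\rho$ and $\phi_{n}(z)$.
  We have $\nu_{n}(\phi_{n}(z)) \to \nu(z)>0$ and $R_{n}(\rho,\phi_{n}(z))/t_{n} \to R(\rho,z)/t$.
  So there is a constant $C$ such that
  \begin{equation} \label{eq: L2}
    \mathbb{E}[f(X_{n}(t_{n}))] \leq C \|f\|_{L^{2}(\nu_{n})}
  \end{equation}
  for all $n$ and all bounded measurable $f$ on $M$ with compact support.
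  For continuous $f$, we may let $n \to \infty$ and obtain $\mathbb{E}[f(X(t))] \leq C\|f\|_{L^{2}(\nu)}$.
  Letting $f$ decrease to the indicator of a compact set $K$ gives $\mathbb{P}(X(t) \in K) \leq C\nu(K)^{1/2}$.
  By inner regularity, the law of $X(t)$ does not charge the $\nu$-null set $M \setminus \At(\nu)$.
  This proves the first claim.

  Now fix $x \in \At(\nu)$ and $\delta>0$, and write $D \coloneqq D_{d}(x,\delta)$.
  For large $n$, we have $\phi_{n}(x) \in D$.
  Applying \eqref{eq: L2} to the indicator of $D \setminus \{\phi_{n}(x)\}$ then yields
  \begin{equation*}
    \mathbb{P}\bigl( X(t)=x,\ X_{n}(t_{n}) \neq \phi_{n}(x) \bigr)
    \leq
    \mathbb{P}\bigl( d(X_{n}(t_{n}),X(t)) > \delta \bigr)
    + C\bigl( \nu_{n}(D) - \nu_{n}(\phi_{n}(x)) \bigr)^{1/2}.
  \end{equation*}
  The first term on the right tends to $0$.
  Since $D$ is compact, $\limsup_{n}\nu_{n}(D) \leq \nu(D)$.
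  The upper limit of the left-hand side is therefore at most $C(\nu(D)-\nu(x))^{1/2}$, which tends to $0$ as $\delta \downarrow 0$.
  Thus the left-hand side tends to $0$ for each $x \in \At(\nu)$.
  It is bounded by $\mathbb{P}(X(t)=x)$, so summing over $x$ and using dominated convergence proves the second claim.
\end{proof}

Define $\Phi_{n}$ and $\Psi_{n}$ by \eqref{eq: Phi} and \eqref{eq: Psi}, and set
\begin{equation} \label{eq: limit functions}
  \Phi(s,t) \coloneqq \mathbb{P}(X(s)=X(t)), \qquad
  \Psi(s,t) \coloneqq \sum_{x \in \At(\nu)} e^{-s w_{\infty}(x)/\nu(x)}\, \mathbb{P}(X(t)=x).
\end{equation}
As $V_{n}$ is discrete, $X_{n}$ is almost surely constant near each fixed time.
Hence $\Phi_{n}$ and $\Psi_{n}$ are continuous, by bounded convergence.

\begin{thm} \label{thm: deterministic}
  Under Assumption \ref{assum: traps}, the functions $\Phi$ and $\Psi$ are continuous and positive on $\RNpp^{2}$ and $\RNp \times \RNpp$ respectively.
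  Moreover, $\Phi_{n} \to \Phi$ and $\Psi_{n} \to \Psi$ uniformly on compact subsets of these domains.
\end{thm}

\begin{proof}
  Let $(s_{n},t_{n}) \to (s,t)$ in $\RNpp^{2}$.
  Distinct atoms $x$ and $y$ of $\nu$ satisfy $\phi_{n}(x) \neq \phi_{n}(y)$ for large $n$.
  So Proposition \ref{prop: same trap}, applied at both times, and bounded convergence give
  \begin{equation*}
    \Phi_{n}(s_{n},t_{n})
    = \mathbb{P}\bigl( \phi_{n}(X(s)) = \phi_{n}(X(t)) \bigr) + o(1)
    \to \Phi(s,t).
  \end{equation*}
  In the same way, if $(s_{n},t_{n}) \to (s,t)$ in $\RNp \times \RNpp$, then
  \begin{equation*}
    \Psi_{n}(s_{n},t_{n})
    = \mathbb{E}\left[ \exp\left( -s_{n}\,\frac{w_{n}(\phi_{n}(X(t)))}{\nu_{n}(\phi_{n}(X(t)))} \right) \right] + o(1)
    \to \Psi(s,t).
  \end{equation*}

  We now use a classical fact: if real functions on a metric space satisfy $f_{n}(y_{n}) \to f(y)$ whenever $y_{n} \to y$, then $f$ is continuous and $f_{n} \to f$ uniformly on compact sets.
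  To see this, note that the hypothesis passes to subsequences.
  Given $y_{k} \to y$, choose $n_{k} \uparrow \infty$ with $f_{n_{k}}(y_{k}) - f(y_{k}) \to 0$; this shows that $f(y_{k}) \to f(y)$.
  If uniform convergence failed on a compact set, there would be $n_{k} \uparrow \infty$ and $y_{k} \to y$ with $|f_{n_{k}}(y_{k}) - f(y_{k})|$ bounded away from $0$, although both terms tend to $f(y)$.

  It remains to check positivity.
  For $\Psi$, it follows from $X(t) \in \At(\nu)$.
  For an atom $x$ and $u \geq 0$, the spectral theorem gives
  $\nu(x) P_{x}(X(u)=x) = \langle 1_{\{x\}}, e^{-uL}1_{\{x\}} \rangle_{L^{2}(\nu)} > 0$.
  Hence, for $s \leq t$, the Markov property yields
  \begin{equation*}
    \Phi(t,s) = \Phi(s,t) = \sum_{x \in \At(\nu)} P_{\rho}(X(s)=x)\,P_{x}(X(t-s)=x) > 0. \qedhere
  \end{equation*}
\end{proof}

\section{Proof of the main results} \label{sec: proof}

We now apply Lemma \ref{lem: mapping} twice, first to make the traps random and then to make the networks random.

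\subsection{Proof of Theorems \ref{thm: aging} and \ref{thm: subaging}}

We prove the two theorems together.
Marks play no role in Theorem \ref{thm: aging}, so in its setting we replace $w_{n}$ by $0$ and put $\dot{\mu}_{n} \coloneqq \mu_{n} \otimes \delta_{0}$ and $\dot{\mu} \coloneqq \mu \otimes \delta_{0}$.
In either case, we can embed all the spaces in a boundedly-compact space $M$ with a common root, so that $V_{n} \to F$ in the local Hausdorff topology and $\dot{\mu}_{n} \to \dot{\mu}$ vaguely on $M \times [0,\infty]$.
We regard $\dot{\pi}$ and
\begin{equation*}
  \dot{\pi}_{n} \coloneqq \sum_{x \in V_{n}} \delta_{(x,w_{n}(x),\nu_{n}(x))}
\end{equation*}
as random measures on $\dot{M} \coloneqq M \times [0,\infty] \times \RNpp$.
Bounded subsets of $V_{n}$ are finite, so $\nu_{n}$ and $\dot{\pi}_{n}$ are Radon measures.

\begin{lem} \label{lem: limit trap}
  Almost surely, $\nu$ is a discrete Radon measure of full support on $F$, and there is a function $w_{\infty} \colon \At(\nu) \to \RNp$ such that
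  $\dot{\pi} = \sum_{x \in \At(\nu)} \delta_{(x,w_{\infty}(x),\nu(x))}$.
\end{lem}

\begin{proof}
  Since $\int (1 \wedge v)\,\alpha v^{-1-\alpha}dv < \infty$, Campbell's theorem shows that $\nu$ is almost surely finite on each ball.
  Since $\int \alpha v^{-1-\alpha}dv = \infty$ and $\mu$ has full support, each non-empty set in a countable base of $F$ almost surely contains an atom of $\nu$.
  For each $k \in \mathbb{N}$, the first coordinates of the points of $\dot{\pi}$ with $v>1/k$ form a Poisson process with the non-atomic intensity $k^{\alpha}\mu$, so they are almost surely distinct.
  Finally, all marks are finite because $\dot{\mu}(F \times \{\infty\}) = 0$.
\end{proof}

In particular, the function $\Psi$ of Section \ref{sec: intro} agrees with the one in \eqref{eq: limit functions}.
The next lemma is proved by a computation familiar from extreme value theory (cf.\ \cite[Chapter 3]{Resnick}).
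Applying it to the pair $(\nu_{n},\dot{\pi}_{n})$ handles deep and shallow traps at once.

\begin{lem} \label{lem: traps}
  We have $(\nu_{n},\dot{\pi}_{n}) \dto (\nu,\dot{\pi})$ in the product of the two vague topologies.
\end{lem}

\begin{proof}
  The function $P(\xi>u)$ is regularly varying with index $-\alpha$.
  The definition of $c_{n}$ therefore gives $c_{n} \to \infty$ and $b_{n}P(\xi>c_{n}v) \to v^{-\alpha}$ for all $v>0$ \cite[Theorem 1.5.12]{BGT}.
  Hence
  \begin{equation*}
    \lambda_{n}(dv) \coloneqq (1 \wedge v)\, b_{n} P(\xi/c_{n} \in dv)
    \ \to\
    \lambda(dv) \coloneqq (1 \wedge v)\,\alpha v^{-1-\alpha}dv
  \end{equation*}
  vaguely on $\RNpp$.
  By Karamata's theorem \cite[Proposition 1.5.8]{BGT},
  \begin{equation*}
    \lambda_{n}(\RNpp) = \frac{b_{n}}{c_{n}} \int_{0}^{c_{n}} P(\xi>u)\,du
    \sim \frac{b_{n}P(\xi>c_{n})}{1-\alpha}
    \to \frac{1}{1-\alpha} = \lambda(\RNpp),
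  \end{equation*}
  so $\lambda_{n} \to \lambda$ weakly.

  Take non-negative $f \in C_{c}(M)$ and $g \in C_{c}(\dot{M})$, and put
  \begin{equation*}
    h(x,w,v) \coloneqq \frac{1-e^{-vf(x)-g(x,w,v)}}{1 \wedge v},
    \qquad
    q_{n}(x) \coloneqq \frac{1}{b_{n}} \int h(x,w_{n}(x),v)\,\lambda_{n}(dv).
  \end{equation*}
  The function $h$ is continuous, and it is bounded because $g$ vanishes for small $v$.
  Thus $\sup_{x} q_{n}(x) \to 0$.
  Also, $h$ vanishes for $x$ outside a compact set.
  Let $\chi \in C_{c}(M)$ be non-negative and equal to $1$ on that set.
  As $[0,\infty]$ is compact, $\chi\dot{\mu}_{n} \to \chi\dot{\mu}$ weakly, and so
  \begin{equation*}
    \sum_{x \in V_{n}} q_{n}(x) = \int h\, d\bigl((\chi\dot{\mu}_{n}) \otimes \lambda_{n}\bigr)
    \to \int h\, d(\dot{\mu} \otimes \lambda) \eqqcolon I.
  \end{equation*}
  By the independence of the $\xi_{x}$ and the exponential formula for Poisson random measures,
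  \begin{equation*}
    \mathsf{E}_{n}\bigl[ e^{-\int f\,d\nu_{n} - \int g\,d\dot{\pi}_{n}} \bigr]
    = \prod_{x \in V_{n}} (1-q_{n}(x))
    \to e^{-I}
    = \mathsf{E}\bigl[ e^{-\int f\,d\nu - \int g\,d\dot{\pi}} \bigr].
  \end{equation*}
  A pair of Radon measures on $M$ and $\dot{M}$ is a single Radon measure on their disjoint union.
  We have shown that the Laplace functionals of these random measures converge, which is equivalent to convergence in distribution in the vague topology \cite[Theorem 4.11]{Kallenberg}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: aging} and \ref{thm: subaging}]
  Set
  \begin{equation*}
    Y_{n} \coloneqq (\nu_{n},\dot{\pi}_{n}), \quad
    Y \coloneqq (\nu,\dot{\pi}), \quad
    U_{n} \coloneqq (\nu_{n},\law_{n},\Phi_{n},\Psi_{n}), \quad
    U \coloneqq (\nu,\law,\Phi,\Psi).
  \end{equation*}
  Consider realizations for which $Y_{n} \to Y$ vaguely along a subsequence, and for which $Y$ has the properties in Lemma \ref{lem: limit trap}.
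  Every open neighborhood $O$ of an atom $(x,w_{\infty}(x),\nu(x))$ of $\dot{\pi}$ satisfies $\liminf_{n}\dot{\pi}_{n}(O) \geq 1$.
  So this atom is a limit of atoms of $\dot{\pi}_{n}$, and we let $\phi_{n}(x)$ be their first coordinates.
  Then Assumption \ref{assum: traps} holds.
  Theorems \ref{thm: Croydon} and \ref{thm: deterministic} give $(\law_{n},\Phi_{n},\Psi_{n}) \to (\law,\Phi,\Psi)$, with $\Phi$ and $\Psi$ continuous and positive.
  Integrating out the compact coordinate $w$ in $\dot{\pi}_{n} \to \dot{\pi}$ gives $\pp(\nu_{n}) \to \pp(\nu)$, so $\nu_{n} \to \nu$ in the vague-and-point-process topology.
  Thus $U_{n} \to U$ along the subsequence.

  By Lemmas \ref{lem: traps} and \ref{lem: mapping}\ref{item: existence}, almost every realization of $Y$ is a limit of this kind.
  Hence $\Phi$ and $\Psi$ are almost surely continuous and positive.
  Moreover, $U$ is measurable.
  Indeed, $\law$ is a continuous function of $\nu$, by Theorem \ref{thm: Croydon} for a constant sequence of spaces, and the values of $\Phi$ and $\Psi$ are measurable functions of $(\law,\dot{\pi})$.
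  The same applies to $U_{n}$.
  Lemma \ref{lem: mapping}\ref{item: transfer}, with $A_{n} = \Omega_{n}$, now gives $U_{n} \dto U$.
  Together with the choice of embedding, this is \eqref{eq: subaging}.
  In the setting of Theorem \ref{thm: aging}, dropping the marks and the last coordinate gives \eqref{eq: aging}.
\end{proof}

\subsection{Proof of Theorem \ref{thm: random}}

\begin{proof}
  Let $Y_{n}$ be $(V_{n},R_{n},\rho_{n},\mu_{n})$ (resp.\ $(V_{n},R_{n},\rho_{n},\dot{\mu}_{n})$), and let $Y$ be its limit in distribution.
  Let $U_{n}$ and $U$ be the two sides of \eqref{eq: aging} (resp.\ \eqref{eq: subaging}).
  Fix $\varepsilon>0$.
  By Assumption \ref{assum: random}, for each $k \geq 1$ there are $r_{k}$ and $N_{k}$ such that
  $\mathbf{P}_{n}(Z_{n}(r_{k}) \leq k) \leq 2^{-k}\varepsilon$ for all $n \geq N_{k}$.
  The events
  \begin{equation*}
    A_{n} \coloneqq \bigcap_{k \,:\, N_{k} \leq n} \{ Z_{n}(r_{k}) > k \}
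  \end{equation*}
  then have probability at least $1-\varepsilon$.
  Since $Z_{n}$ is non-decreasing, any realizations chosen from $(A_{n})$ satisfy $Z_{n}(r)>k$ whenever $r \geq r_{k}$ and $n \geq N_{k}$.
  They therefore satisfy Assumption \ref{assum: aging}\ref{item: nonexplosion}.

  It follows that, for almost every $\omega$, every approximating sequence for $\omega$ in $(A_{n})$ satisfies Assumption \ref{assum: aging} (resp.\ \ref{assum: subaging}).
  By Lemma \ref{lem: mapping}\ref{item: existence}, such a sequence exists with probability at least $1-\varepsilon$.
  As $\varepsilon$ is arbitrary, $(F,R)$ is almost surely a recurrent resistance metric space, so $U$ is well defined.
  Theorem \ref{thm: aging} (resp.\ \ref{thm: subaging}) gives $U_{n}(\omega_{n}) \to U(\omega)$ along every such sequence, and Lemma \ref{lem: mapping}\ref{item: transfer} gives $U_{n} \dto U$.
\end{proof}

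\appendix

\section{Escape of conductances to infinity} \label{sec: appendix}

This appendix justifies Remark \ref{rem: marks} and is not used in the proofs above.
We first show that the conclusion of \cite[Theorem 1.9]{Noda} forces the convergence required in Assumption \ref{assum: subaging}.

\begin{prop} \label{prop: necessity}
  Let $\dot{\mu}$ be a measure on $F \times \RNp$ whose first marginal $\mu$ is a non-atomic Radon measure of full support.
  Suppose that \eqref{eq: subaging} holds with mark space $\RNp$.
  Then, in any embedding into a space $M$ that realizes this convergence, $\mu_{n} \to \mu$ vaguely on $M$ and $\dot{\mu}_{n} \to \dot{\mu}$ vaguely on $M \times [0,\infty]$.
\end{prop}

\begin{proof}
  Let $K \subseteq M$ be compact with $\mu(\partial K)=0$.
  Since $\pp(\nu_{n}) \dto \pp(\nu) = \pi$, the probabilities of having no point in $K \times [1,2]$ converge:
  \begin{equation*}
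    \bigl( 1-P(c_{n} \leq \xi \leq 2c_{n}) \bigr)^{b_{n}\mu_{n}(K)} \to e^{-(1-2^{-\alpha})\mu(K)}.
  \end{equation*}
  As $b_{n}P(c_{n} \leq \xi \leq 2c_{n}) \to 1-2^{-\alpha}$, we get $\mu_{n}(K) \to \mu(K)$.
  Hence $\mu_{n} \to \mu$ vaguely.
  For non-negative $\chi \in C_{c}(M)$, the measures $\chi\dot{\mu}_{n}$ now converge to $\chi\dot{\mu}$ both vaguely on $M \times \RNp$ and in total mass.
  They therefore converge weakly, which gives the second claim.
\end{proof}

The corresponding statement for random networks follows from Lemma \ref{lem: mapping}\ref{item: transfer}, with $Y_{n}$ the left-hand side of \eqref{eq: subaging} and $U_{n} = (V_{n},R_{n},\rho_{n},\dot{\mu}_{n})$.

Finally, we show that the mark space $\RNp$ does not suffice in the hypothesis.
For $n \geq 2$, let $G_{n}$ be $\mathbb{Z}$, rooted at $0$, with conductances repeating the pattern $1,1,n$ along consecutive edges.
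Take $a_{n} = 2n+1$ and $b_{n} = n$.
Then $(V_{n},R_{n})$ embeds isometrically in $\mathbb{R}$, each period has length $1/n$, and $Z_{n}(r) \geq r/2$.
In each period, one vertex has total conductance $2$ and two have total conductance $n+1$.
So $\dot{\mu}_{n} \to \Leb \otimes\, \delta_{2}$ vaguely on $\mathbb{R} \times \RNp$, and \cite[Assumption 1.8]{Noda} holds as written, with $\mu = \Leb$.
However, the $\mu_{n}$-measure of the unit ball about the root tends to $6$ rather than $2$, and this does not depend on the embedding.
By Proposition \ref{prop: necessity}, \eqref{eq: subaging} fails.

\end{document}
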